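# Gorenstein quotients and a question of Pfeifer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a finite-dimensional algebra whose generically $\tau$-regular components are generically $\tau^-$-regular. We show that the vertices of the Newton polytope of $A$ give finitely many factor algebras of selfinjective dimension at most two, and that the edges give strong orthogonality relations between them. As an application, we answer a question of Pfeifer for all $\tau$-tilting finite algebras: if all $\tau$-rigid modules are $\tau^-$-rigid, then the $\tau$-regular and the $\tau^-$-regular modules coincide.

## 1. Introduction and main results

Fix an algebraically closed field $K$ and a finite-dimensional algebra $A=KQ/I$, where $Q$ has vertices $1,\dots,n$ and $I$ is admissible. Loops and $2$-cycles are allowed.

### 1.1. Symmetry conditions

For $M\in\operatorname{mod}(A)$, put
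$$E(M):=\dim\operatorname{Hom}_A(M,\tau M),\qquad E^-(M):=\dim\operatorname{Hom}_A(\tau^-M,M).$$
Let $c(M)$ be the local dimension at $M$ of the module variety $\operatorname{mod}(A,\underline{\dim}\,M)$, minus the dimension of the orbit of $M$.

The module $M$ is *$\tau$-regular* if $c(M)=E(M)$, and *$\tau$-rigid* if $E(M)=0$. The $\tau$-regular modules form an open subset of each module variety. We write $\operatorname{Irr}^\tau(A)$ for the set of irreducible components meeting it. The corresponding notions for $\tau^-$ are defined using $E^-$.

Bobiński and Schröer [BS26a] consider the following conditions:

- **(S1)** $E(M)=E^-(M)$ for all $M$, that is, $A$ is *$E$-symmetric*;
- **(S2)** a module is $\tau$-regular if and only if it is $\tau^-$-regular;
- **(S3)** $\operatorname{Irr}^\tau(A)=\operatorname{Irr}^{\tau^-}(A)$.

One has (S1) $\Rightarrow$ (S2) $\Rightarrow$ (S3). Bobiński, Hartung and Schröer [BHS26] identify the algebras satisfying (S1) as the generalized Jacobian algebras. Condition (S2) is strictly weaker, since it holds for every local selfinjective algebra.

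Pfeifer asked whether (S3) implies (S2). This is recorded as an open problem in [BS26a, Section 1], where it is settled for monomial algebras and for algebras of finite global dimension. In both cases the proof shows that (S3) implies (S1), so that approach cannot work in general. The difficulty is that (S3) concerns only generic modules, whereas (S2) also concerns special ones.

### 1.2. Vertex ideals

A *weight* is an element $\theta\in\mathbb R^n$. For a right $A$-module $Y$, put
$$\theta(Y):=\sum_i\theta_i\dim(Ye_i).$$
The *Newton polytope* of $A$ is the convex hull of the dimension vectors of the right ideals of $A$.

Each vertex of this polytope is the dimension vector of exactly one right ideal $J$, and $J$ is two-sided (Lemma 2.3). We call $J$ a *vertex ideal*. If two vertex ideals are joined by an edge, then one contains the other, and the smaller one is called a *lower neighbour* of the larger one.

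There are only finitely many vertex ideals. They include the annihilators of all support $\tau$-tilting modules (Lemma 5.1).

### 1.3. Main results

Recall that $A$ is *$\tau$-tilting finite* if it has only finitely many indecomposable $\tau$-rigid modules up to isomorphism.

**Theorem 1.1.** *For a $\tau$-tilting finite algebra $A$, the following are equivalent:*

1. *$A$ satisfies* (S2);
2. *$A$ satisfies* (S3);
3. *every $\tau$-rigid $A$-module is $\tau^-$-rigid.*

Such an algebra may be wild. Nevertheless, the theorem reduces (S2) to a test on the finitely many basic support $\tau$-tilting modules.

The proof rests on a structure theorem which needs no finiteness assumption.

**Theorem 1.2.** *Assume that $\operatorname{Irr}^\tau(A)\subseteq\operatorname{Irr}^{\tau^-}(A)$. Let $J$ be a vertex ideal and $B:=A/J$.*

1. *We have $\operatorname{inj.dim}({}_BB)\le2$ and $\operatorname{Hom}_A(J,B)=0$.*
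2. *Let $J'$ be a lower neighbour of $J$, and put $B':=A/J'$ and $X:=J/J'$. Then*
$$\operatorname{Ext}^i_{B'}(X,B')=0\quad(i\ge1),\qquad \operatorname{Hom}_{B'}(X,B)=\operatorname{Ext}^1_{B'}(X,B)=0.$$

In particular, Theorem 1.2 applies to every $E$-symmetric algebra, and hence to every finite-dimensional Jacobian algebra. The closest earlier result is [BS25, Theorem 1.7], by which (S3) forces $A/AeA$ to be $1$-Iwanaga–Gorenstein for each idempotent $e$. Vertex ideals need not be generated by idempotents.

For an ideal $J$, define a torsion class and a torsion-free class by
$$\mathcal T_J:=\{M\mid J\otimes_AM=0\},\qquad \mathcal F_J:=\{M\mid \operatorname{Hom}_A(J,M)=0\}.$$
Theorem 1.1 will be deduced from the following statement.

**Theorem 1.3.** *Assume* (S3), *and assume that $\mathcal T_J$ and $\mathcal F_J$ are functorially finite for each vertex ideal $J$. If $M^t$ is $\tau$-regular for all $t\ge1$, then $M^t$ is $\tau^-$-regular for all $t\ge1$.*

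**Remark 1.4.** We do not settle Pfeifer's question for arbitrary algebras. Theorem 1.3 requires functorial finiteness, and it requires all powers of $M$ to be $\tau$-regular. The latter is the additivity property studied in [BS26b]. Both requirements are automatic for $\tau$-regular modules over $\tau$-tilting finite algebras.

**Examples.**

(i) Let $C$ be the path algebra of the oriented $3$-cycle modulo the paths of length two. This is a Jacobian algebra. Each arrow spans a vertex ideal $J$, and $C/J$ has global dimension two. So the bound in Theorem 1.2(1) is attained.

(ii) Let $A:=C\otimes_KH$ with $H:=K[x,y]/(x^2,y^2)$. By [EJR18], $A$ is $\tau$-tilting finite and has the same $g$-vectors as $C$. Its $\tau$-rigid modules are therefore the modules $M\otimes_KH$ with $M$ a $\tau$-rigid $C$-module. These are $\tau^-$-rigid, because $M$ is $\tau^-$-rigid and $H$ is selfinjective. Hence $A$ satisfies (S2). It does not satisfy (S1), since (S1) passes to the factor algebra $A/A(1-e_1)A\cong H$ and fails there [BS26a].

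### 1.4. Conventions

Modules are finite-dimensional left modules unless stated otherwise. We write $D:=\operatorname{Hom}_K(-,K)$ and $\otimes:=\otimes_A$. If $Z$ is a bimodule, then $\operatorname{Ext}^i(N,Z)$ is regarded as a right module through $Z$. Weights are always evaluated on right module structures.

### 1.5. Organization of the article

Section 2 collects facts on presentations of maximal rank and on the Newton polytope. In Section 3 we attach a test module to each integral weight. Section 4 proves Theorem 1.2 (= Propositions 4.1 and 4.2) by comparing test modules on both sides of a wall. Theorems 1.3 and 1.1 are proved in Section 5.

## 2. Presentations of maximal rank and the Newton polytope

### 2.1. The type of a presentation

A *presentation* is a homomorphism $f\colon P_1\to P_0$ of projective modules. Its *weight* is $\theta=[P_0]-[P_1]\in\mathbb Z^n$, written in the basis $[Ae_i]$. For each right module $Y$ we have
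$$\theta(Y)=\dim(Y\otimes P_0)-\dim(Y\otimes P_1).$$

By [BS25, Theorem 1.1], a module is $\tau$-regular if and only if its minimal projective presentation has maximal rank in $\operatorname{Hom}_A(P_1,P_0)$. The dual statement holds for $\tau^-$-regular modules. A direct summand of a map of maximal rank again has maximal rank. Hence the cokernel of any presentation of maximal rank is $\tau$-regular.

Let $J$ be an ideal. We say that $f$ has *type $J$* if $J\otimes f$ is surjective and $(A/J)\otimes f$ is injective. This is an open condition on $f$. It is preserved by direct sums and direct summands.

**Lemma 2.1.** *Let $f$ have weight $\theta$ and cokernel $M$.*

1. *For every right ideal $U$, we have $\dim M\ge\theta(A/U)$.*
2. *For an ideal $J$, we have $\dim M=\theta(A/J)$ if and only if $f$ has type $J$.*

*Consequently, if $f$ has type $J$, then $JM=0$, the ideal $J$ minimizes $\theta$ among right ideals, and all $M^t$ are $\tau$-regular. Moreover, $f$ has type $J'$ for every ideal $J'$ minimizing $\theta$.*

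*Proof.* The cokernel of $(A/U)\otimes f$ is $M/UM$, which gives (1). Equality holds for $J$ exactly when $JM=0$ and $(A/J)\otimes f$ is injective. If this map is injective, the snake lemma gives $J\otimes M\cong JM$. Since $J\otimes M=\operatorname{Cok}(J\otimes f)$, we obtain (2). The last assertions follow by applying (1) and (2) to the powers of $f$. ∎

**Lemma 2.2.** *Let $J$ be an ideal and $B:=A/J$.*

1. *If $J\otimes M=0$ and $\operatorname{proj.dim}({}_BM)\le1$, then all $M^t$ are $\tau$-regular.*
2. *If $\operatorname{Hom}_A(J,M)=0$ and $\operatorname{inj.dim}({}_BM)\le1$, then all $M^t$ are $\tau^-$-regular.*

In each case the first condition implies $JM=0$, so the second one makes sense.

*Proof.* The statements are dual, and we prove (1). Let $f\colon P_1\to P_0$ be a minimal presentation of $M$. Then $J\otimes f$ is surjective. Since $\operatorname{Tor}_1^A(B,M)\subseteq J\otimes M=0$, the sequence
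$$0\to B\otimes\Omega_A(M)\to B\otimes P_0\to M\to0$$
is exact. Its left term is thus a projective $B$-module, so the projective cover $B\otimes P_1\to B\otimes\Omega_A(M)$ is bijective. Hence $f$ has type $J$, and Lemma 2.1 applies. ∎

### 2.2. Vertices and edges

The next lemma is a special case of standard facts on Newton polytopes of modules; compare [BKT14] and [F23].

**Lemma 2.3.** *For each weight $\theta$, there are a smallest and a largest right ideal minimizing $\theta$, denoted by $J^-_\theta\subseteq J^+_\theta$. Both are two-sided.*

*If $\theta$ attains its minimum on the Newton polytope only at a vertex, then $J^-_\theta=J^+_\theta$. If it attains its minimum exactly on an edge, then $J^-_\theta$ and $J^+_\theta$ give the endpoints of that edge.*

*Proof.* We have $\theta(U+V)+\theta(U\cap V)=\theta(U)+\theta(V)$. So the minimizers are closed under sums and intersections.

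The weight $\theta$ is negative on nonzero factor modules of $J^-_\theta$ and nonnegative on submodules of $A/J^-_\theta$. Hence every right-linear map $J^-_\theta\to A/J^-_\theta$ vanishes. Applied to left multiplications, this shows that $J^-_\theta$ is two-sided. The same argument works for $J^+_\theta$, with the strict and weak inequalities interchanged.

The remaining claims hold because every minimizer lies between $J^-_\theta$ and $J^+_\theta$. ∎

For a vertex ideal $J$, let $\sigma(J)$ be the set of weights minimized by $J$. This is a rational polyhedral cone of dimension $n$. Two distinct vertex ideals are neighbours exactly when their cones meet in dimension $n-1$.

**Lemma 2.4.** *Let $J'$ be a lower neighbour of $J$. Let $Y$ be a right module with $\theta(Y)=0$ for all integral $\theta$ in the relative interior of $\sigma(J)\cap\sigma(J')$. Then each of the following implies $Y=0$:*

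1. *$\theta(Y)\le0$ for some interior point $\theta$ of $\sigma(J')$;*
2. *$\theta(Y)\ge0$ for some interior point $\theta$ of $\sigma(J)$.*

*Proof.* Put $X:=J/J'$. The common facet spans the hyperplane $\{\theta\mid\theta(X)=0\}$. Thus $\underline{\dim}\,Y=r\,\underline{\dim}\,X$ for some $r\ge0$. We have $\theta(X)>0$ in the interior of $\sigma(J')$, and $\theta(X)<0$ in the interior of $\sigma(J)$. In both cases we get $r=0$. ∎

## 3. Test modules

### 3.1. General presentations of large weight

We use the following result of Asai and Iyama [AI24, Theorem 1.4], translated by the duality $D$. In characteristic zero it is due to Fei [F23].

**Theorem 3.1 (Fei, Asai–Iyama).** *Let $\theta=[P_0]-[P_1]$, and let $Y$ be a right module.*

1. *If $\theta\ge0$ on all submodules of $Y$, then $Y\otimes f$ is injective for some $t\ge1$ and some $f\colon P_1^t\to P_0^t$.*
2. *If $\theta\le0$ on all factor modules of $Y$, then $Y\otimes f$ is surjective for some $t\ge1$ and some $f\colon P_1^t\to P_0^t$.*

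The next lemma extends the fact that faithful $\tau$-rigid modules have projective dimension at most one [AIR14]. Faithful $\tau$-regular components are also studied in [BS26b].

**Lemma 3.2.** *Over any finite-dimensional $K$-algebra, a presentation $f\colon P_1\to P_0$ of maximal rank with faithful cokernel $M$ is injective.*

*Proof.* Every homomorphism $h\colon P_1\to P_0$ maps $\operatorname{Ker}f$ into $\operatorname{Im}f$. Otherwise $f+\lambda h$ would have larger rank for general $\lambda\in K$. Every homomorphism $P_1\to M$ lifts to such an $h$, and hence vanishes on $\operatorname{Ker}f$. Since $M$ is faithful, $P_1$ embeds into a power of $M$. Thus $\operatorname{Ker}f=0$. ∎

**Lemma 3.3.** *Let $\theta=[P_0]-[P_1]$ and $J:=J^+_\theta$. For some $t\ge1$, the maps of type $J$ whose cokernel has annihilator $J$ form a nonempty open subset of $\operatorname{Hom}_A(P_1^t,P_0^t)$.*

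*Proof.* Apply Theorem 3.1 to $A/J$ and to $J$. After passing to a common multiple $t$ and intersecting two nonempty open sets, we obtain maps of type $J$.

Among all such maps, for all $t$, choose $f$ such that the annihilator $\mathfrak a$ of $M:=\operatorname{Cok}f$ has minimal dimension. Taking direct sums shows that $\mathfrak a$ annihilates the cokernel of every such map.

It follows that $(A/\mathfrak a)\otimes f'$ has a cokernel of dimension $\dim M$ for general $f'\colon P_1^t\to P_0^t$. Every homomorphism $(A/\mathfrak a)\otimes P_1^t\to(A/\mathfrak a)\otimes P_0^t$ is induced by some $f'$. Hence $(A/\mathfrak a)\otimes f$ has maximal rank over $A/\mathfrak a$, and by Lemma 3.2 it is injective.

Thus $\dim M=t\theta(A/\mathfrak a)$, so $\mathfrak a$ minimizes $\theta$ by Lemma 2.1. Since $\mathfrak a\supseteq J=J^+_\theta$, we get $\mathfrak a=J$. Openness holds because faithfulness is an open condition in a family of modules of constant dimension. ∎

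### 3.2. Using the symmetry

From now until the end of Section 4, assume that $\operatorname{Irr}^\tau(A)\subseteq\operatorname{Irr}^{\tau^-}(A)$.

**Proposition 3.4.** *Let $\theta\in\mathbb Z^n$, $J:=J^+_\theta$ and $B:=A/J$. There is a presentation $f$ of type $J$ and weight $t\theta$, for some $t\ge1$, whose cokernel $M$ is a faithful $B$-module with*
$$\operatorname{inj.dim}({}_BM)\le1\quad\text{and}\quad\operatorname{Hom}_A(J,M)=0.$$

We call $M$, together with $f$, a *test module* for $\theta$.

*Proof.* Take $t$ as in Lemma 3.3, and let $\mathbf d$ be the dimension vector of the cokernels occurring there. Let $\mathcal Z\subseteq\operatorname{mod}(A,\mathbf d)$ consist of the modules isomorphic to the cokernel of some map $P_1^t\to P_0^t$.

This set is open. Indeed, an epimorphism from $P_0^t$ extends to all nearby modules. The kernels form a family of modules of constant dimension, and an epimorphism from $P_1^t$ onto one kernel extends in the same way.

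By Lemma 2.1, every module in $\mathcal Z$ has a presentation of type $J$ and weight $t\theta$. So it is $\tau$-regular and annihilated by $J$. The faithful $B$-modules form a nonempty open subset of $\mathcal Z$. Any component meeting this subset belongs to $\operatorname{Irr}^\tau(A)\subseteq\operatorname{Irr}^{\tau^-}(A)$. We can therefore choose a $\tau^-$-regular module $M\in\mathcal Z$ which is faithful over $B$.

Let $g\colon I_0\to I_1$ be a minimal injective presentation of $M$ over $A$. It has maximal rank. For $g'$ near $g$, the module $\operatorname{Ker}g'$ therefore lies in $\mathcal Z$ and is annihilated by $J$. Thus
$$\operatorname{Ker}\operatorname{Hom}_A(B,g')=\operatorname{Ker}g'$$
has dimension $\dim M$.

Every homomorphism $\operatorname{Hom}_A(B,I_0)\to\operatorname{Hom}_A(B,I_1)$ extends to a map $I_0\to I_1$. Hence $\operatorname{Hom}_A(B,g)$ is a map of maximal rank between injective $B$-modules. Its kernel $M$ is faithful, so it is surjective by the dual of Lemma 3.2. This proves $\operatorname{inj.dim}({}_BM)\le1$.

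Finally, apply the snake lemma to the exact sequences
$$0\to\operatorname{Hom}_A(B,I_j)\to I_j\to\operatorname{Hom}_A(J,I_j)\to0\qquad(j=0,1).$$
We obtain an exact sequence $0\to M\to M\to\operatorname{Hom}_A(J,M)\to0$. So $\operatorname{Hom}_A(J,M)=0$. ∎

## 4. Factor algebras by vertex ideals

We repeatedly use the natural isomorphism
$$\operatorname{Ext}^i(N,Z\otimes P)\cong\operatorname{Ext}^i(N,Z)\otimes P,$$
where $Z$ is a bimodule and $P$ is a projective $A$-module.

### 4.1. Vertices

**Proposition 4.1.** *Let $J$ be a vertex ideal and $B:=A/J$. Then the following hold:*

1. $\operatorname{Hom}_A(J,B)=0$;
2. $\operatorname{inj.dim}({}_BB)\le2$;
3. *$\theta(\operatorname{Ext}^2_B(N,B))\le0$ for all $N\in\operatorname{mod}(B)$ and $\theta\in\sigma(J)$.*

*Proof.* Let $\theta$ be an integral interior point of $\sigma(J)$, so that $J^+_\theta=J$. Let $M$ be a test module for $\theta$, with presentation $f\colon P_1\to P_0$. Since $B$ embeds into a power of $M$, we get (1).

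Apply $\operatorname{Hom}_B(N,-)$ to
$$0\to B\otimes P_1\to B\otimes P_0\to M\to0.$$
As $\operatorname{inj.dim}({}_BM)\le1$, the map $\operatorname{Ext}^i_B(N,B)\otimes f$ is surjective for $i=2$ and bijective for $i=3$. Therefore
$$\theta(\operatorname{Ext}^2_B(N,B))\le0,\qquad\theta(\operatorname{Ext}^3_B(N,B))=0.$$
By homogeneity and continuity, these relations hold on all of $\sigma(J)$. This proves (3). Since $\sigma(J)$ spans $\mathbb R^n$, we also get $\operatorname{Ext}^3_B(N,B)=0$, which is (2). ∎

### 4.2. Edges

**Proposition 4.2.** *Let $J'$ be a lower neighbour of $J$. Put $B:=A/J$, $B':=A/J'$ and $X:=J/J'$. Then the following hold:*

1. *$\operatorname{Ext}^i_{B'}(X,B')=0$ for all $i\ge1$;*
2. $\operatorname{Hom}_{B'}(X,B)=\operatorname{Ext}^1_{B'}(X,B)=0$.

*Proof.* Put $Y_i:=\operatorname{Ext}^i_{B'}(X,B')$. The exact sequence
$$0\to X\to B'\to B\to0\tag{4.1}$$
gives $Y_i\cong\operatorname{Ext}^{i+1}_{B'}(B,B')$ for $i\ge1$. Hence $Y_i=0$ for $i\ge2$, by Proposition 4.1(2).

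Let $f\colon P_1\to P_0$ be any presentation of type $J'$, with weight $\theta$ and cokernel $M$. Applying $\operatorname{Hom}_{B'}(X,-)$ to the resolution $B'\otimes f$ of $M$ gives the exact sequence
$$0\to Y_0\otimes P_1\to Y_0\otimes P_0\to\operatorname{Hom}_{B'}(X,M)\to Y_1\otimes P_1\to Y_1\otimes P_0\to\operatorname{Ext}^1_{B'}(X,M)\to0.\tag{4.2}$$
In terms of the linear form $\lambda(\theta):=\theta(Y_0)-\theta(Y_1)$, this yields
$$\lambda(\theta)=\dim\operatorname{Hom}_{B'}(X,M)-\dim\operatorname{Ext}^1_{B'}(X,M).\tag{4.3}$$

*Claim.* Let $\theta$ be integral and in the relative interior of $\sigma(J)\cap\sigma(J')$. Then every test module $M$ for $\theta$ satisfies
$$\operatorname{Hom}_{B'}(X,M)=\operatorname{Ext}^1_{B'}(X,M)=0.$$

*Proof of the claim.* First let $M'$ be a test module for an integral interior point of $\sigma(J')$. Then
$$\operatorname{Ext}^1_{B'}(X,M')\cong\operatorname{Ext}^2_{B'}(B,M')=0.$$
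By (4.3) and continuity, $\lambda\ge0$ on $\sigma(J')$.

Now consider $\theta$ and $M$ as in the claim. We have $J^+_\theta=J$, so $\operatorname{Hom}_A(J,M)=0$. Hence $\operatorname{Hom}_{B'}(X,M)=0$. The presentation of $M$ also has type $J'$ by Lemma 2.1, so (4.3) applies. Its left side is nonnegative, which forces $\operatorname{Ext}^1_{B'}(X,M)=0$. This proves the claim.

(1): By the claim and (4.2), we have $\theta(Y_1)=0$ for all $\theta$ as in the claim. By Proposition 4.1(3), the module $Y_1\cong\operatorname{Ext}^2_{B'}(B,B')$ satisfies $\theta(Y_1)\le0$ on $\sigma(J')$. Lemma 2.4(1) gives $Y_1=0$.

(2): Since $X$ is a factor module of $J$, Proposition 4.1(1) gives $\operatorname{Hom}_{B'}(X,B)=0$. Put $Z:=\operatorname{Ext}^1_{B'}(X,B)$. For a presentation $f$ of type $J$ with cokernel $M$, the resolution $B\otimes f$ gives an exact sequence
$$\operatorname{Hom}_{B'}(X,M)\to Z\otimes P_1\to Z\otimes P_0\to\operatorname{Ext}^1_{B'}(X,M).$$
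For the test modules in the claim, both outer terms vanish, so $\theta(Z)=0$ for those weights. For a test module attached to an integral interior point $\theta$ of $\sigma(J)$, the left term vanishes, so $\theta(Z)\ge0$. Lemma 2.4(2) gives $Z=0$. ∎

This completes the proof of Theorem 1.2. The next corollary no longer refers to generic modules.

**Corollary 4.3.** *With the notation of Proposition 4.2, the following hold:*

1. *$\operatorname{Hom}_A(X,M)=0$ for every $B$-module $M$ with $\operatorname{proj.dim}({}_BM)\le1$;*
2. *$\operatorname{Ext}^2_B(N,B)\cong\operatorname{Ext}^2_{B'}(N,B)$ as right modules, for every $N\in\operatorname{mod}(B)$.*

*Proof.* For (1), apply $\operatorname{Hom}_{B'}(X,-)$ to a projective resolution of $M$ over $B$ of length one, and use Proposition 4.2(2).

For (2), the sequence (4.1) and Proposition 4.2(2) give $\operatorname{Ext}^q_{B'}(B,B)=0$ for $q=1,2$. Hence the edge map in degree two of the change of rings spectral sequence
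$$\operatorname{Ext}^p_B(N,\operatorname{Ext}^q_{B'}(B,B))\Longrightarrow\operatorname{Ext}^{p+q}_{B'}(N,B)$$
is an isomorphism. It is natural in the last argument, and therefore right-linear. ∎

## 5. From generic modules to $\tau$-regular modules

### 5.1. Known results from $\tau$-tilting theory

We use the following facts and their duals. Support $\tau$-tilting modules are assumed to be basic.

- **(T1)** The functorially finite torsion classes correspond bijectively to the support $\tau$-tilting modules $T$, via $T\mapsto\operatorname{Fac}T$. Each such $T$ is the cokernel of a two-term silting complex $f_T$. The weights of the $n$ indecomposable summands of $f_T$ form a basis of $\mathbb Z^n$ and span a cone $C(T)$. If $T'$ is a mutation of $T$, then $C(T)$ and $C(T')$ share a facet [AIR14].
- **(T2)** A two-term presilting complex $P_1\to P_0$ has a dense orbit in $\operatorname{Hom}_A(P_1,P_0)$ under $\operatorname{Aut}(P_1)\times\operatorname{Aut}(P_0)$ [DF15].
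- **(T3)** If $\operatorname{Fac}T\subsetneq\mathcal U$ for a torsion class $\mathcal U$, then $\operatorname{Fac}T\subsetneq\operatorname{Fac}T'\subseteq\mathcal U$ for some mutation $T'$ of $T$ [DIJ19, Theorem 3.1].
- **(T4)** Call a right module *$\theta$-semistable* if $\theta$ vanishes on it and is nonnegative on its submodules. These modules form an exact abelian subcategory. If $\theta$ lies in the relative interior of a facet of some $C(T)$, then this category has exactly one simple object [BST19].
- **(T5)** If $A$ is $\tau$-tilting finite, then all torsion classes and torsion-free classes are functorially finite, and the cones $C(T)$ cover $\mathbb R^n$ [DIJ19].

**Lemma 5.1.** *Let $T$ be a support $\tau$-tilting module with annihilator $J$. Then $J$ is a vertex ideal, $f_T$ has type $J$, and $C(T)\subseteq\sigma(J)$. In particular, $J\otimes T=0$. If $T'$ is a mutation of $T$ whose annihilator $J'$ is properly contained in $J$, then $J'$ is a lower neighbour of $J$.*

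*Proof.* Let $\theta$ be the weight of $f_T$. The open set in Lemma 3.3 is a union of orbits, so it contains $f_T^t$ by (T2). Thus $J=J^+_\theta$, and $f_T$ has type $J$.

Every summand of $f_T$ then has type $J$. By Lemma 2.1, $J$ minimizes every weight in the $n$-dimensional cone $C(T)$. So $J$ is a vertex ideal and $C(T)\subseteq\sigma(J)$. For the last claim, note that $\sigma(J)\cap\sigma(J')$ contains the common facet of $C(T)$ and $C(T')$. ∎

Dually, a support $\tau^-$-tilting module $T$ with annihilator $J$ satisfies $\operatorname{Hom}_A(J,T)=0$.

### 5.2. Two vanishing results

In this subsection, assume (S3), and assume that $\mathcal T_J$ and $\mathcal F_J$ are functorially finite for all vertex ideals $J$.

A $\tau$-rigid module $M$ has an open orbit, whose closure lies in $\operatorname{Irr}^\tau(A)$. By (S3), $M$ is $\tau^-$-regular, so $E^-(M)=c(M)=0$. The dual argument gives the converse. Hence the support $\tau$-tilting modules are exactly the support $\tau^-$-tilting modules. The two notions of mutation also agree, since both exchange one indecomposable summand or one vertex outside the support.

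**Proposition 5.2.** *Let $J$ be a vertex ideal and $B:=A/J$. Then $\operatorname{Hom}_A(J,M)=0$ for every $B$-module $M$ with $\operatorname{proj.dim}({}_BM)\le1$.*

*Proof.* Consider the torsion-free class
$$\mathcal G:=\{N\mid\operatorname{Hom}_A(J/J',N)=0\text{ for all lower neighbours }J'\text{ of }J\}.$$
It contains $\mathcal F_J$, and it contains $M$ by Corollary 4.3(1). So it suffices to show that $\mathcal G=\mathcal F_J$.

Write $\mathcal F_J=\operatorname{Sub}T$ with $T$ a support $\tau^-$-tilting module. The ideal $J$ annihilates $\mathcal F_J$, and $B\in\mathcal F_J$ by Proposition 4.1(1). Hence $T$ has annihilator $J$.

Suppose that $\mathcal G\ne\mathcal F_J$. By the dual of (T3), there is a mutation $T'$ of $T$ with
$$\mathcal F_J\subsetneq\operatorname{Sub}T'\subseteq\mathcal G.$$
Its annihilator $J'$ is contained in $J$. We have $\operatorname{Hom}_A(J',T')=0$ and $T'\notin\mathcal F_J$, so $J'\neq J$. By Lemma 5.1, $J'$ is a lower neighbour of $J$.

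Now $J/J'\subseteq A/J'\in\operatorname{Sub}T'\subseteq\mathcal G$. Hence $\operatorname{Hom}_A(J/J',J/J')=0$, a contradiction. ∎

The next result compares $J$ with the bimodule $\operatorname{Ext}^2_B(DB,B)$. This bimodule is familiar from the description of cluster-tilted algebras as trivial extensions [ABS08].

**Proposition 5.3.** *Let $J$ be a vertex ideal and $B:=A/J$. Then*
$$\operatorname{Ext}^2_B(N,B)\otimes M=0\qquad\text{for all }N\in\operatorname{mod}(B)\text{ and }M\in\mathcal T_J.$$

*Proof.* We use induction on $\dim J$. If $J=0$, then $(1,\dots,1)\in\sigma(J)$, and Proposition 4.1(3) gives $\operatorname{Ext}^2_A(N,A)=0$.

Let $J\ne0$, and write $\mathcal T_J=\operatorname{Fac}T$ with $T$ a support $\tau$-tilting module. The proof of Lemma 2.3 shows that
$$J\otimes DB\cong D\operatorname{Hom}_{A^{\mathrm{op}}}(J,B)=0.$$
Thus $DB\in\mathcal T_J$, and $T$ has annihilator $J$.

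Since $A\notin\mathcal T_J$, (T3) gives a mutation $T'$ with $\mathcal T_J\subsetneq\operatorname{Fac}T'$. Its annihilator $J'$ is contained in $J$, and by Lemma 5.1,
$$\mathcal T_J\subsetneq\operatorname{Fac}T'\subseteq\mathcal T_{J'}.\tag{5.1}$$
Thus $J'\ne J$, and $J'$ is a lower neighbour of $J$.

Put $B':=A/J'$ and $X:=J/J'$. Apply $\operatorname{Hom}_{B'}(N,-)$ to (4.1). By Corollary 4.3(2) and Proposition 4.1(2), we get an exact sequence of right modules
$$\operatorname{Ext}^2_{B'}(N,B')\to\operatorname{Ext}^2_B(N,B)\to\operatorname{Ext}^3_{B'}(N,X)\to0.\tag{5.2}$$
The functor $-\otimes M$ kills the first term, by (5.1) and induction.

To treat the third term, choose $\theta$ in the relative interior of $C(T)\cap C(T')$. Both $J$ and $J'$ minimize $\theta$, so the right module $X$ is $\theta$-semistable. Let $W$ be the unique simple $\theta$-semistable module given by (T4). It is a factor module of $X$, hence of $J$. Therefore $W\otimes M=0$.

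Using a projective resolution of $N$, we can compute $\operatorname{Ext}^3_{B'}(N,X)$ from a complex of right modules in $\operatorname{add}(X)$. So it is $\theta$-semistable, and it has a filtration with all factors isomorphic to $W$. Thus $-\otimes M$ also kills the third term of (5.2). By right exactness, it kills the middle term. ∎

### 5.3. Proof of Theorem 1.3

Suppose that all $M^t$ are $\tau$-regular. Let $f\colon P_1\to P_0$ be a minimal presentation of $M$, with weight $\theta$. Then all powers $f^t$ have maximal rank. By Lemmas 3.3 and 2.1,
$$\dim M=\theta(A/J^+_\theta).$$

Choose a vertex ideal $J$ with $\theta\in\sigma(J)$, and put $B:=A/J$. By Lemma 2.1, $f$ has type $J$. Hence $M\in\mathcal T_J$, and
$$0\to B\otimes P_1\to B\otimes P_0\to M\to0$$
is exact. Proposition 5.2 gives $\operatorname{Hom}_A(J,M)=0$.

For $N\in\operatorname{mod}(B)$, we have $\operatorname{Ext}^3_B(N,B)=0$ by Proposition 4.1(2). The resolution above and Proposition 5.3 therefore give
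$$\operatorname{Ext}^2_B(N,M)\cong\operatorname{Cok}\bigl(\operatorname{Ext}^2_B(N,B)\otimes f\bigr)\cong\operatorname{Ext}^2_B(N,B)\otimes M=0.$$
So $\operatorname{inj.dim}({}_BM)\le1$. By Lemma 2.2(2), all $M^t$ are $\tau^-$-regular. ∎

### 5.4. Proof of Theorem 1.1

Let $A$ be $\tau$-tilting finite.

*Claim.* All powers of a $\tau$-regular module are $\tau$-regular, and $\operatorname{Irr}^\tau(A)$ consists of the orbit closures of the $\tau$-rigid modules.

*Proof of the claim.* Let $f\colon P_1\to P_0$ be a minimal presentation of a $\tau$-regular module $M$. By (T5) and (T1), its weight is that of a complex in $\operatorname{add}(f_T)$ for some $T$. After adding a contractible summand, we may regard this complex as a presilting element $f_0\in\operatorname{Hom}_A(P_1,P_0)$.

By Lemma 5.1, $f_0$ has type $J$, where $J$ is the annihilator of $T$. Since $f$ has maximal rank, Lemma 2.1 shows that $f$ also has type $J$. Hence all $M^t$ are $\tau$-regular.

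The orbit of $f_0$ is dense by (T2), and $f$ and $f_0$ have the same rank. So $M$ lies in the orbit closure of the $\tau$-rigid module $\operatorname{Cok}f_0$. This orbit closure is an irreducible component. Applying this to a general module of a component in $\operatorname{Irr}^\tau(A)$ finishes the proof of the claim.

The dual claim holds as well, because $A^{\mathrm{op}}$ is $\tau$-tilting finite.

(1) $\Rightarrow$ (3): A $\tau$-rigid module $M$ is $\tau$-regular with $c(M)=0$. By (1), $E^-(M)=c(M)=0$.

(3) $\Rightarrow$ (2): Every support $\tau$-tilting module is support $\tau^-$-tilting. The two sets of isomorphism classes have the same finite cardinality, namely the number of torsion pairs. So they coincide. Every $\tau^-$-rigid module lies in the additive closure of a support $\tau^-$-tilting module, and is therefore $\tau$-rigid. The claim and its dual now give (S3).

(2) $\Rightarrow$ (1): By (T5) and the claim, Theorem 1.3 applies to every $\tau$-regular module and shows that it is $\tau^-$-regular. The same argument for $A^{\mathrm{op}}$ gives the converse. ∎
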